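\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\AA{{\mathbb A}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\U{{\mathcal U}}
\def\G{{\mathcal G}}
\def\Mat{\operatorname{Mat}}
\def\ord{\operatorname{ord}}
\def\ind{\operatorname{ind}}
\def\Res{\operatorname{Res}}
\def\div{\operatorname{div}}
\def\dlog{\operatorname{dlog}}
\def\vol{\operatorname{vol}}

\begin{document}

\title[Completeness of generalized cluster structures]
{A numerical criterion for completeness of generalized cluster structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

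\begin{abstract}
We prove a formula for the degree of the field of rational functions on a log Calabi--Yau variety over the subfield generated by a regular cluster. The degree equals a lattice index, which can be computed from any single valuation of maximal rank on the cluster. It follows that completeness of a homogeneous ordinary, generalized or almost-cluster structure on an affine space is decided by two integers: the total degree of the frozen variables and this index. Neither birationality of the cluster map nor completeness on an open subset is assumed. We apply the result to regular pullbacks, to simple Lie groups, and to log-canonical systems of polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Gekhtman, Shapiro and Vainshtein have constructed many (generalized) cluster structures on Poisson--Lie groups and on spaces of matrices, see, e.g.,~\cite{GSVdouble,GSVple,GSVcur}. Such a construction has two parts. First, one writes down regular functions that form an initial cluster and checks the exchange relations; these are usually determinantal identities. Second, one proves that the structure is \emph{complete}, that is, that its upper cluster algebra is the whole ring of regular functions. This requires, at the very least, recovering the coordinates from the cluster, which is done by an induction or by inverting a rational Poisson map, separately for each family. In~\cite{GSVpull} the same authors introduced regular pullbacks of cluster structures to affine spaces and gave sufficient conditions under which completeness passes from an open subset to the ambient space. In this paper we show that the second part of the construction can be replaced by the computation of two integers.

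Consider the following special case. Let $f_1,\dots,f_N$ be pairwise coprime homogeneous polynomials in $N$ variables that form a cluster of a regular cluster structure of full rank with irreducible exchange polynomials. Suppose that for some monomial order the exponents of the leading monomials of $f_1,\dots,f_N$ form a nonsingular matrix $A$. We prove that \emph{the structure is complete if and only if the degrees of the frozen variables add up to $N$ and $\det A=\pm1$.}

The first condition says that a certain Jacobian is constant. This alone does not make the map $(f_1,\dots,f_N)$ birational: its degree can be arbitrarily large, see Example~\ref{isogeny}. Our main result, Theorem~\ref{degree}, shows that under the first condition the degree is exactly $|\det A|$. For arbitrary polynomials $|\det A|$ is only a lower bound, since it counts the preimages of a point in one asymptotic region. We prove that the exchange relations leave no room for other preimages. To do so, we regard the tropicalization of the cluster as a branched covering of $\R^N$ and use the cluster 2-form to show that it does not branch in codimension two.

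The completeness criteria that we know of assume birationality in some form. This applies to the method of upper bounds~\cite{BFZ}, to the criteria based on factoriality or on generators of the ring~\cite{GLS,FP}, and to the lifting results of~\cite{Fr,GSVpull}. For aperiodic Belavin--Drinfeld data, completeness is proved in~\cite{GSVple,GSVuni,SZ,Ap} by arguments specific to the group. We follow~\cite{GHK} in treating cluster varieties as log Calabi--Yau varieties. From birational geometry we borrow the theory of dual complexes of Calabi--Yau pairs~\cite{Kol,KX} and a covering argument of~\cite{NXY}. Our results do not produce seeds: the initial cluster and its exchange relations still have to be found.

Section~\ref{prelim} contains definitions and examples. The degree formula is proved in Section~\ref{secdeg}. In Section~\ref{seccomp} we derive the criterion for completeness, and in Section~\ref{secappl} we apply it to regular pullbacks and to simple Lie groups. Section~\ref{secpoi} treats log-canonical polynomials for which no exchange relations are known.

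\section{The completeness problem}\label{prelim}

All varieties are irreducible and defined over $\C$, and all valuations are trivial on $\C$. For nonzero rational functions $f_1,\dots,f_N$ and a vector $m$ we write $f^m=\prod f_l^{m_l}$ and $\dlog f^m=\sum m_l\,df_l/f_l$; the latter makes sense for any $m\in\C^N$. We put
\[
\Omega=\dlog f_1\wedge\dots\wedge\dlog f_N.
\]
Recall that a wedge product of logarithmic differentials has at most a simple pole along any prime divisor.

Let $V$ be a smooth affine variety of dimension $N$. A \emph{seed} $\Sigma$ on $V$ consists of algebraically independent functions $f_1,\dots,f_N\in\C[V]$ and \emph{exchange polynomials} $P_1,\dots,P_n$, $n\le N$. Here $P_k$ is a polynomial in the variables $f_l$, $l\ne k$, that is not divisible by any of these variables. The functions $f_1,\dots,f_n$ are \emph{mutable}, the rest are \emph{frozen}, and $F=f_{n+1}\cdots f_N$. The $k$th adjacent cluster is obtained by replacing $f_k$ with $f_k'=P_k/f_k$. We call $\Sigma$ \emph{admissible} if the following three conditions hold.

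\smallskip
(A1) No two of the divisors $\{f_l=0\}$ have a common component.

(A2) All $f_k'$ are regular on $V$.

(A3) There exist vectors $\beta_1,\dots,\beta_n\in\Q^N$ and a subspace $\Pi\subset\Q^N$ supported on the frozen coordinates such that the matrix $(\beta_{kl})_{k,l=1}^n$ is skew-symmetric, the vectors $\beta_k$ are linearly independent modulo $\Pi$, and the exponents of any two monomials of $P_k$ differ by an element of $\Q\beta_k+\Pi$.
\smallskip

For an ordinary skew-symmetrizable seed one takes $\Pi=0$ and lets $\beta_k$ be the rescaled rows of the extended exchange matrix, so that (A3) is the usual full rank condition. For a generalized seed with $P_k=T_0+\dots+T_{d_k}$, as in~\cite[Section~4.1]{GSVpull}, one lets $d_k\beta_k$ be the exponent of $T_{d_k}/T_0$. The space $\Pi$ is then spanned by the exponents of the Laurent monomials $p^*_{kr}=T_r^{d_k}T_0^{r-d_k}T_{d_k}^{-r}$, which involve only frozen variables. Suppose that there is a log-canonical bracket for which all $p_{kr}^*$ are Casimirs and $f_k$ is the only variable of the cluster that does not commute with $T_{d_k}/T_0$. Then (A3) holds, since the coefficient matrix of the bracket kills $\Pi$ and takes $\beta_k$ to a nonzero multiple of the $k$th basis vector. This is the standard compatibility condition of~\cite[Proposition~2.5]{GSVdouble}.

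The \emph{upper bound} $\U(\Sigma)$ consists of the functions that are Laurent polynomials in the initial cluster and in each of the $n$ adjacent clusters, with no frozen variables in the denominators. We say that $\Sigma$ is \emph{complete} if $\U(\Sigma)=\C[V]$. This agrees with the usual notion: for ordinary and generalized seeds of full rank the upper bound equals the upper cluster algebra, see~\cite[Corollary~1.9]{BFZ} and~\cite[Section~4]{GSVdouble}; for coherent pullbacks see the proof of~\cite[Theorem~6.1]{GSVpull}.

Let $v$ be a valuation of $\C(V)$ with values in an ordered abelian group. We say that $v$ \emph{separates} the cluster if $v(f_1),\dots,v(f_N)$ are linearly independent over $\Z$, and in this case we define the \emph{index}
\[
\ind_v(f)=\big[\,v(\C(V)^\times):\Z v(f_1)+\dots+\Z v(f_N)\,\big].
\]
Separating valuations always exist: one can extend to $\C(V)$ a lexicographic valuation of the field $\C(f)=\C(f_1,\dots,f_N)$. If $V=\AA^N$ and $v$ comes from a monomial order, the index is the number $|\det A|$ from the Introduction.

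Our first example shows that a seed whose frozen variables have the right total degree can be far from complete.

\begin{example}\label{isogeny}
Let $V=\AA^4$ with coordinates $a,b,p,q$ of degrees $1,2,2,1$. Denote by $z_1,z_2$ the roots of $z^2-az+b$ and put $\xi_i=p+qz_i$. Fix an odd $m>0$ and consider the homogeneous polynomials
\[
h_k=\frac{z_1^k\xi_1^m-z_2^k\xi_2^m}{z_1-z_2},\qquad k\ge0.
\]
They satisfy $h_kh_{k+2}=h_{k+1}^2-b^k(\xi_1\xi_2)^m$. Take mutable variables $f_1=h_1$, $f_2=h_2$ and frozen variables $f_3=b$, $f_4=-\xi_1\xi_2=-(p^2+apq+bq^2)$. Then
\[
f_1h_3=f_2^2+f_3f_4^m,\qquad f_2h_0=f_1^2+f_4^m,
\]
so we get an ordinary seed of full rank with irreducible exchange polynomials. For $b=0$ one has $f_1=(p+aq)^m$, $f_2=a(p+aq)^m$, $f_4=-p(p+aq)$. Hence neither of the irreducible polynomials $f_3,f_4$ divides $f_1$ or $f_2$. A common factor of $f_1$ and $f_2$ would divide $f_4^m$, so the seed is admissible. The degree of $F$ equals~6, which is the sum of the degrees of the coordinates.

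Generic values of $f_1,\dots,f_4$ determine $h_0$, then $a=(h_2+bh_0)/h_1$, and then $\xi_1^m$, $\xi_2^m$ and $\xi_1\xi_2$. The remaining freedom is $(\xi_1,\xi_2)\mapsto(\zeta\xi_1,\zeta^{-1}\xi_2)$ with $\zeta^m=1$. Thus $[\C(V):\C(f)]=m$, and the seed is not complete for $m>1$. On the other hand, take the lowest terms first in $b$ and then in $p$. This gives the monomials $a^mq^m$, $a^{m+1}q^m$, $b$, $apq$, so the index equals $m$ as well.
\end{example}

The agreement between the degree and the index is not a formal property of the form $\Omega$. It fails when the vectors $\beta_k$ are dependent.

\begin{example}\label{cayley}
Let $V=(\C^\times)^3$ with coordinates $t,x,y$, and let
\[
f_1=t\,\frac{(x-1)^2}{x},\qquad f_2=t\,\frac{(y-1)^2}{y},\qquad f_3=t\,\frac{(xy-1)^2}{xy}.
\]
Then $f_1$ divides $(f_2-f_3)^2$, and similarly for cyclic permutations of the indices. The resulting seed satisfies all the conditions above except that $\beta_1+\beta_2+\beta_3=0$. A direct computation gives $\Omega=-\dlog t\wedge\dlog x\wedge\dlog y$. The lowest terms $t/x$, $t/y$, $t/(xy)$ give index~1. However, all three functions are invariant under $(x,y)\mapsto(x^{-1},y^{-1})$, so they do not generate $\C(V)$.
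\end{example}

The last example is the generalized seed on $\Mat_3$ from~\cite[Example~2.4]{GSVpull}. It corresponds to a periodic pair of Belavin--Drinfeld triples, and its completeness is verified there by computer.

\begin{example}\label{mat3}
Denote by $X_I^J$ the minor of $X=(x_{ij})_{i,j=1}^3$ with rows $I$ and columns $J$. After Laplace expansion, the mutable variables are
\begin{gather*}
f_5=x_{33},\quad f_4=X_{23}^{23},\quad f_3=x_{32}X_{23}^{23}-x_{33}X_{23}^{13},\quad
f_2=X_{23}^{12}X_{23}^{23}-(X_{23}^{13})^2,\\
f_1=x_{23}f_2-x_{33}\big(X_{13}^{12}X_{23}^{23}-X_{13}^{13}X_{23}^{13}\big).
\end{gather*}
The frozen variables are $f_6=x_{31}$, $f_7=x_{13}$, $f_8=\det X$, and
\[
f_9=\pm X_{12}^{23}X_{23}^{12}\pm X_{12}^{13}X_{23}^{13}\pm X_{13}^{23}X_{13}^{12}\pm(X_{13}^{13})^2,
\]
where the signs play no role for us. The exchange polynomials are
\begin{gather*}
P_1=f_2^2f_7+f_2f_5f_9+f_5^2f_6f_8^2,\qquad P_2=f_1f_4+f_3f_5f_8,\\
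P_3=f_2f_5+f_4^2f_6,\qquad P_4=f_3^2+f_2f_5^2,\qquad P_5=f_1f_3+f_2f_4^2.
\end{gather*}
Each of them is linear in some variable, with coprime coefficients, and hence irreducible. Condition (A2) is part of~\cite[Example~2.4]{GSVpull}. In (A3), the space $\Pi$ is spanned by the exponent of $f_9^2/(f_6f_7f_8^2)$. The coordinates $9,7,8,6,1,3$, taken in this order, show that the $\beta_k$ are independent modulo $\Pi$. We return to this seed in Example~\ref{mat3end}.
\end{example}

\section{The degree of a cluster}\label{secdeg}

The exchange relations enter the degree formula only through a differential form, so we state the formula in these terms. Let $W$ be a skew-symmetric complex $N\times N$ matrix, and let $\beta_1,\dots,\beta_n$ be its first $n$ rows. Let $\Pi\subset\Q^N$ be a subspace supported on the last $N-n$ coordinates, with a basis $\pi_1,\dots,\pi_e$. We call the pair $(W,\Pi)$ \emph{nondegenerate} if $\beta_1,\dots,\beta_n,\pi_1,\dots,\pi_e$ are linearly independent over $\C$. Put
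\begin{equation}\label{eta}
\eta=\Big(\sum_{i<j}W_{ij}\dlog f_i\wedge\dlog f_j\Big)\wedge\dlog f^{\pi_1}\wedge\dots\wedge\dlog f^{\pi_e}.
\end{equation}
For an ordinary seed, $\eta$ is the usual cluster 2-form. In what follows, zeros and poles of forms are understood along prime divisors.

\begin{theorem}\label{degree}
Let $Y_0$ be a normal projective variety of dimension $N$, and let $f_1,\dots,f_N\in\C(Y_0)$ be algebraically independent. Assume that $\Omega$ has no zeros on $Y_0$, and let $X$ be the complement of its polar divisor. Assume further that all $f_l$ are regular on $X$, that $f_{n+1},\dots,f_N$ are invertible on $X$, and that for some nondegenerate pair $(W,\Pi)$ the form $\eta$ has no poles on $X$. Then
\[
[\C(Y_0):\C(f)]=\ind_v(f)
\]
for every valuation $v$ of $\C(Y_0)$ that separates $f_1,\dots,f_N$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Choice of a model}\label{model}
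We use the notion of a divisorial log terminal (dlt) pair, see~\cite{KM,Kol}. Let $(Y,D)$ be a dlt pair with $D$ reduced. Its \emph{strata} are $Y$ itself and the irreducible components of intersections of components of $D$. We need the following facts.

\smallskip
(D1) The proper strata are exactly the log canonical centers of $(Y,D)$. They are normal, and the pair has simple normal crossings (snc) at their generic points. An intersection of $r$ components of $D$ is a disjoint union of strata of codimension $r$. See~\cite[Theorem~4.16]{Kol}.

(D2) Let $D=-\div\Omega$ for a rational top form $\Omega$, and let $S$ be a stratum. Then the iterated residue $\Res_S\Omega$ has divisor $-D_S$, where $D_S$ is the sum of the strata of codimension one in $S$. The pair $(S,D_S)$ is dlt, and its strata are the strata of $(Y,D)$ contained in $S$. See~\cite[4.18 and Theorem~4.19]{Kol}; the different has no fractional part here, because it is minus the divisor of a form.

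(D3) If, in addition, $Y$ is projective and one of the strata is a point, then every stratum contains a zero-dimensional stratum, and any two zero-dimensional strata are joined by a chain of one-dimensional strata. This is the theorem on $\PP^1$-links, see~\cite[Theorem~4.40]{Kol}.
\smallskip

Choose a projective resolution $\tilde Y\to Y_0$ such that the exceptional locus and the supports of all $\div f_l$ together form an snc divisor. Let $\tilde D$ be the polar divisor of $\Omega$ on $\tilde Y$. Let $E$ be the sum of the exceptional divisors that are not in $\tilde D$. Since $\Omega$ has no zeros on $Y_0$, we have $\div\Omega=R-\tilde D$ with $R\ge0$ supported on $E$.

The divisor $K_{\tilde Y}+\tilde D+\frac12E$ is $\Q$-linearly equivalent to the effective exceptional divisor $R+\frac12E$. By~\cite[Theorems~1.8 and~3.4]{Bir}, the minimal model program over $Y_0$ with scaling for such a dlt pair terminates and contracts this divisor. All curves contracted along the way lie in the transform of $E$. We obtain a projective $\Q$-factorial dlt pair $(Y,D)$ with $\div\Omega=-D$, and $Y$ contains $\tilde Y\setminus E$ as an open subset.

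A divisor over $Y$ has log discrepancy zero if and only if $\Omega$ has a pole along it. The centers of such divisors on $\tilde Y$ are the proper strata of $\tilde D$, and their generic points lie outside $E$. Hence the strata of $(Y,D)$ correspond bijectively to those of $(\tilde Y,\tilde D)$, and the two models agree near their generic points. Consequently,

\smallskip
(Y1) a component of $\div f_l$ on $Y$ that is not in $D$ contains no stratum;

(Y2) every prime divisor on $Y$ that is not in $D$ is the transform of a divisor on $X$.
\smallskip

To a component $D_i$ of $D$ we attach the vector
\[
a_i=(\ord_{D_i}f_1,\dots,\ord_{D_i}f_N)\in\Z^N.
\]
For a zero-dimensional stratum $p$, let $A_p$ be the matrix formed by the $N$ vectors $a_i$ with $p\in D_i$. By (Y1), near $p$ each $f_l$ is a unit times a monomial in the local equations of these components. Thus $\Res_p\Omega=\pm\det A_p$, and this number is nonzero since $\div\Omega=-D$.

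\begin{lemma}\label{valuations}
Let $v$ separate $f_1,\dots,f_N$. Then the center of $v$ on $Y$ is a zero-dimensional stratum $p$, the valuation $v$ is monomial in the local equations of the components of $D$ through $p$, its residue field is $\C$, and $\ind_v(f)=|\det A_p|$.
\end{lemma}

\begin{proof}
Let $p$ be the center of $v$ on $\tilde Y$, and let $u_1,\dots,u_r$ be local equations of those components of the snc divisor that pass through $p$. Each $f_l$ is a unit times a Laurent monomial in the $u_i$. Since the $v(f_l)$ are independent, $r=N$, the matrix $A$ of exponents is nonsingular, and the $v(u_i)$ are independent. The ratio of $\Omega$ to $\dlog u_1\wedge\dots\wedge\dlog u_N$ is regular at $p$ and takes the value $\det A$ there. Hence $p$ is a stratum of $\tilde D$, and $A=A_p$.

A nonzero element $g$ of the local ring at $p$ lies in the ideal generated by the monomials of its Taylor series. Using the minimal monomial generators of this ideal, we write $g$ as a finite sum $\sum\varepsilon_\alpha u^\alpha$ with invertible $\varepsilon_\alpha$. The values $v(u^\alpha)$ are distinct, so $v(g)=\min v(u^\alpha)$. It follows that the $v(u_i)$ form a basis of the value group and that the residue field is $\C$.
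\end{proof}

In particular, zero-dimensional strata exist, so (D3) applies to $Y$ and to each of its strata. Let $\Delta$ be the cone over the dual complex of $D$. It has one cone $\tau_S\cong\R_{\ge0}^r$ for each stratum $S$ of codimension $r$, and the rays of $\tau_S$ correspond to the components $D_i\supset S$. Define the \emph{tropicalization} of the cluster
\[
\varphi\colon\Delta\to\R^N
\]
as the map that is linear on each cone and takes the generator of the $i$th ray to $a_i$. Every cone is a face of some $\tau_p$, so $\varphi$ is injective on each cone, and hence proper.

For a stratum $S$, put
\[
M_S=\{m\in\Q^N:\ \langle m,a_i\rangle=0\ \text{ whenever }D_i\supset S\}.
\]
Then $\dim M_S=\dim S$. By (Y1), for an integer vector $m\in M_S$ the monomial $f^m$ restricts to a nonzero rational function on $S$. If $D_j\not\supset S$, the order of this function along any component of $S\cap D_j$ equals $\langle m,a_j\rangle$.

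\subsection{One-dimensional strata}

\begin{lemma}\label{curves}
Let $C$ be a one-dimensional stratum, and let $m\in M_C$ be a nonzero integer vector. Then $C\cong\PP^1$ contains exactly two zero-dimensional strata $p$ and $p'$, and they are the only zero and the only pole of $f^m|_C$. Moreover, $|\det A_p|=|\det A_{p'}|$, and $\varphi$ is a local homeomorphism at the interior points of $\tau_C$.
\end{lemma}

\begin{proof}
We may assume that $m$ is primitive and complete it to a basis of $\Z^N$. Writing $\Omega$ in this basis, we see that $\Res_C\Omega$ is a constant multiple of $\dlog(f^m|_C)$. By (D2) this form is nonzero and has no zeros. It has poles, being the logarithmic differential of a nonconstant function. Hence $C\cong\PP^1$ and there are exactly two poles. They are the zero and the pole of $f^m|_C$, and by (D2) they are the zero-dimensional strata in $C$.

The residues at $p$ and $p'$ add up to zero, so $|\det A_p|=|\det A_{p'}|$. Finally, $\langle m,\cdot\rangle$ vanishes on $\varphi(\tau_C)$ and has opposite signs on the remaining rays of $\varphi(\tau_p)$ and $\varphi(\tau_{p'})$. So these two cones lie on opposite sides of their common facet.
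\end{proof}

By (D3), the number $c=|\det A_p|$ does not depend on $p$. By Lemma~\ref{valuations}, every separating valuation has index $c$.

\subsection{Two-dimensional strata}
Fix a two-dimensional stratum $S$, and let $D_1,\dots,D_r$, $r=N-2$, be the components of $D$ that contain it. An irreducible curve in $S$ is called \emph{interior} if it is not a stratum. The variety $Y$ may be singular along an interior curve. The next lemma deals with this; the argument is adapted from~\cite[Section~4]{NXY}.

\begin{lemma}\label{cover}
Let $\nu\subset S$ be an interior curve. Some neighborhood of the generic point of $\nu$ in $Y$ has a finite normal cover $\rho$, \'etale in codimension one, on which $\rho^*D$ is an snc divisor in a smooth variety at the generic points of $\rho^{-1}(\nu)$.
\end{lemma}

\begin{proof}
After shrinking $Y$ we may assume that $D=D_1+\dots+D_r$ and that some multiple of each $D_i$ is principal. Successive index one covers give a finite morphism $\rho\colon Y'\to Y$, \'etale in codimension one, such that $Y'$ is normal and all $D_i'=\rho^*D_i$ are reduced Cartier divisors. By purity of the branch locus, $\rho$ is \'etale over the snc locus of $(Y,D)$. Together with~\cite[Proposition~5.20]{KM}, this shows that $(Y',\sum D_i')$ is dlt and that $\rho$ is \'etale at the generic points of its strata. In particular, two components of the same $D_i'$ cannot meet.

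We claim that the scheme $D_1'\cap\dots\cap D_j'$ is normal for every $j$. By induction, it is a Cartier divisor in a normal scheme, so it has no embedded points. By (D1), it is generically reduced, and its support is a disjoint union of normal varieties. This proves the claim.

Thus $D'_1\cap\dots\cap D'_r$ is regular at a generic point of $\rho^{-1}(\nu)$. The local ring of $Y'$ at this point has dimension $r+1$. Its maximal ideal is generated by the equations of the $D_i'$ and one more element, and the lemma follows.
\end{proof}

The following lemma is the only place where the form $\eta$ is used.

\begin{lemma}\label{character}
There exists a nonzero integer vector $m\in M_S$ such that $f^m|_S$ has no poles along interior curves.
\end{lemma}

\begin{proof}
Let $\nu$ be an interior curve. Pass to the cover from Lemma~\ref{cover}, keeping the same notation for pulled back functions and forms. Near a general point over $\nu$, choose coordinates $u_1,\dots,u_r,s,t$ such that $D_i$ is given by $u_i=0$ and the preimage of $\nu$ by $u_1=\dots=u_r=s=0$. By (Y2),
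\[
f_l=g_l\prod_{i=1}^ru_i^{a_{il}},
\]
where $g_l$ is regular, and is invertible for $l>n$. By (Y1), the restriction $\bar g_l$ of $g_l$ to the surface $S'=\{u_1=\dots=u_r=0\}$ is nonzero. Write $\bar g_l=s^{\delta_l}h_l$ with $h_l$ invertible at a general point of the curve $s=0$. The vector $\delta=\delta(\nu)$ is nonnegative and is supported on the first $n$ coordinates. For an integer vector $m\in M_S$, the order of $f^m|_S$ along $\nu$ has the same sign as $\langle m,\delta(\nu)\rangle$. If $M_S\cap\Pi\ne0$, any nonzero integer vector in this intersection will do. So assume that $M_S\cap\Pi=0$.

By (Y2), the form $\eta$ has poles only along $D$, and they are logarithmic. Since the sheaf of logarithmic forms is locally free, $\eta$ has regular coefficients in the basis formed by wedge products of $\dlog u_1,\dots,\dlog u_r,ds,dt$. Restricting these coefficients to $S'$ amounts to the substitution
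\[
\dlog f_l\ \longmapsto\ \sum_{i=1}^r a_{il}\dlog u_i+\delta_l\,\frac{ds}{s}+\dlog h_l
\]
in~\eqref{eta}. Put $\alpha(m)=\sum_i\langle m,a_i\rangle\dlog u_i$ and $\beta_\delta=\sum_{k\le n}\delta_k\beta_k$. Consider the terms that involve only $ds$ and the forms $\dlog u_i$. Since $\langle\pi_j,\delta\rangle=0$, their polar part along $s=0$ is
\[
\frac{ds}{s}\wedge\alpha(\beta_\delta)\wedge\alpha(\pi_1)\wedge\dots\wedge\alpha(\pi_e),
\]
and it must vanish. The kernel of $\alpha$ is $M_S\otimes\C$, and the forms $\alpha(\pi_j)$ are independent because $M_S\cap\Pi=0$. Therefore $\delta(\nu)$ belongs to the space
\[
L=\{\delta\in\Q^n:\ \beta_\delta\in(M_S+\Pi)\otimes\C\},
\]
which does not depend on $\nu$. By nondegeneracy, $\dim L\le\dim M_S=2$.

Consider the map $M_S\to L^*$ given by the pairing. If it has a nonzero kernel, take $m$ in the kernel. Otherwise it is an isomorphism, and we take for $m$ a positive integer multiple of the preimage of the functional $\delta\mapsto\delta_1+\dots+\delta_n$. In both cases $m\ne0$ and $\langle m,\delta(\nu)\rangle\ge0$ for all $\nu$.
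\end{proof}

\begin{proposition}\label{nobranch}
The map $\varphi$ is a local homeomorphism at the interior points of $\tau_S$.
\end{proposition}

\begin{proof}
The link $\Lambda$ of $\tau_S$ in $\Delta$ is a graph. Its vertices are the one-dimensional strata in $S$, and its edges are the zero-dimensional ones. By Lemma~\ref{curves} and by (D3) for $(S,D_S)$, this graph is a circle. The map $\varphi$ induces a map from $\Lambda$ to the circle of rays in the plane $\R^N/\operatorname{span}\varphi(\tau_S)$. By Lemma~\ref{curves} it is a local homeomorphism, and hence a covering with some number $\sigma\ge1$ of sheets. It suffices to prove that $\sigma=1$.

Take $m$ as in Lemma~\ref{character} and put $h=f^m|_S$. The subset of $\Lambda$ where $\langle m,\varphi\rangle<0$ consists of $\sigma$ disjoint open arcs. The function $\langle m,\varphi\rangle$ is linear on edges. Hence each arc contains a vertex, and vertices in different arcs are not adjacent. The vertices in these arcs are precisely the poles of $h$. Therefore, the polar divisor of $h$ has exactly $\sigma$ connected components.

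We claim that some blowup of $S$ contains a rational curve $B$ on which $h$ is nonconstant and has only one pole. Consider an endpoint of one of the arcs. If it is a vertex, the corresponding stratum has this property by Lemma~\ref{curves}. Suppose that it lies inside an edge. Near the corresponding point of $S$, the function $h$ is a unit times $s^at^{-b}$, where $s,t$ are local coordinates and $a,b>0$. The blowup with weights $(b,a)$ creates a rational curve on which $h$ is a constant times a positive power of the coordinate. This proves the claim.

Let $\tilde S\to S$ be a resolution that contains $B$ and on which $h$ is a morphism to $\PP^1$. Let $\tilde S\to\Gamma\to\PP^1$ be its Stein factorization. The curve $B$ maps onto $\Gamma$ and has only one point over $\infty$, so $\Gamma$ also has only one point over $\infty$. Hence the fiber $h^{-1}(\infty)\subset\tilde S$ is connected. Since $S$ is normal, the image of this fiber in $S$ is the support of the polar divisor of $h$. Thus $\sigma=1$.
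\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
Let $\Xi\subset\R^N$ be the union of the images of all cones of $\Delta$ of dimension at most $N-3$. The complement $\R^N\setminus\Xi$ is connected and simply connected. By Lemma~\ref{curves} and Proposition~\ref{nobranch}, the map
\[
\varphi\colon\Delta\setminus\varphi^{-1}(\Xi)\to\R^N\setminus\Xi
\]
is a proper local homeomorphism, and hence a covering. By (D3), any two maximal cones of $\Delta$ are joined by a sequence of maximal cones with common facets. The set $\varphi^{-1}(\Xi)$ is polyhedral of codimension at least three, so the total space of the covering is connected. Therefore, the covering has one sheet.

Choose $w\in\R^N$ with coordinates linearly independent over $\Q$, so that $w\notin\Xi$. There is a unique real valuation of $\C(f)$ that takes the value $w_l$ on $f_l$ for all $l$. Each of its extensions to $\C(Y_0)$ is a real valuation that separates the cluster. By Lemma~\ref{valuations}, such an extension is the monomial valuation defined by a point of $\varphi^{-1}(w)$. So the extension is unique, its ramification index is $c$, and its residue degree is~1.

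In residue characteristic zero, the degree of a finite extension equals the sum, over all extensions of the valuation, of the products of the ramification index and the residue degree, see~\cite[Section~3.3]{EP}. Hence $[\C(Y_0):\C(f)]=c$.
\end{proof}

\section{Criterion for completeness}\label{seccomp}

In this section $V$ is a smooth affine variety with $\C[V]^\times=\C^\times$ and with a nowhere vanishing top form $\vol$. Affine spaces and simple Lie groups have both properties. Let $\Sigma$ be an admissible seed on $V$. Choose a skew-symmetric matrix $W$ whose first $n$ rows are the vectors $\beta_k$ from (A3), and define $\eta$ by~\eqref{eta}.

\begin{lemma}\label{forms}
The forms $\Omega$ and $\eta$ have no poles on $V\setminus\{F=0\}$. The function $J=F\,\Omega/\vol$ is regular on $V$.
\end{lemma}

\begin{proof}
Both forms have at most logarithmic poles, and these can occur only along the zeros of the $f_l$. Let $Z$ be a component of $\{f_k=0\}$, $k\le n$. By (A1) and (A2), the functions $f_l$, $l\ne k$, have nonzero restrictions to $Z$, and these restrictions satisfy $P_k=0$. By (A3), the monomials corresponding to a basis of the lattice $(\Q\beta_k+\Pi)\cap\Z^N$ are therefore algebraically dependent on $Z$. Hence
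\[
\dlog f^{\beta_k}\wedge\dlog f^{\pi_1}\wedge\dots\wedge\dlog f^{\pi_e}\big|_Z=0,\qquad
\bigwedge_{l\ne k}\dlog f_l\big|_Z=0.
\]
Up to constant factors, these are the residues of $\eta$ and $\Omega$ along $Z$. The remaining poles of $\Omega$ are simple and lie on $\{F=0\}$, so $J$ is regular.
\end{proof}

We first treat the case when the cluster is known to generate the function field. Here the argument is close to the description of cluster varieties via blowups in~\cite{GHK}.

\begin{proposition}\label{birational}
Let all $P_k$ be irreducible. Then $\Sigma$ is complete if and only if $J$ is constant and $\C(f)=\C(V)$.
\end{proposition}

\begin{proof}
Let $\mathcal L$ and $\mathcal L_k$ be the rings of Laurent polynomials in all variables of the initial cluster and of the $k$th adjacent cluster, respectively. For $k\le n$, let $v_k$ be the $P_k$-adic valuation of $\mathcal L_k$. For $l>n$, let $v_l$ be the $f_l$-adic valuation of $\C[f_1,\dots,f_N]$. Since $f_l$ does not divide $P_k$, this is also the $f_l$-adic valuation in every adjacent cluster. From $\mathcal L[P_k^{-1}]=\mathcal L_k[P_k^{-1}]$ we get
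\begin{equation}\label{upper}
\U(\Sigma)=\{g\in\mathcal L:\ v_l(g)\ge0\ \text{ for }l=1,\dots,N\}.
\end{equation}
The form $\Omega$ only changes sign under a mutation. So it has order $0$ along $v_k$ for $k\le n$, and order $-1$ along $v_l$ for $l>n$. Put $V_f=V\setminus\{f_1\cdots f_N=0\}$.

Suppose that $\Sigma$ is complete. Then $\C[V_f]=\mathcal L$, so $\C(f)=\C(V)$ and $J$ has no zeros on $V_f$. Any family of discrete valuations that defines a Krull domain contains the valuations of all its prime divisors. By~\eqref{upper}, each component of $V\setminus V_f$ therefore corresponds to one of the $v_l$. Hence $J$ has no zeros on $V$ and is constant.

Conversely, suppose that $J$ is constant and $\C(f)=\C(V)$. Let $Z$ be a component of $\{f_l=0\}$. We claim that $\ord_Z=v_l$. If $l>n$, then $\Omega$ has a pole along $Z$. Its residue is nonzero, so the other variables are algebraically independent on $Z$, and the claim follows.

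Let $l=k\le n$, so that $\ord_Z\Omega=0$. The functions $f_j$, $j\ne k$, map a general point of $Z$ to the hypersurface $\{P_k=0\}$ in an $(N-1)$-dimensional torus. Let $Z_0$ be the closure of the image. Choose coordinates $y_1,\dots,y_{N-1}$ at a general point of $Z_0$ so that $Z_0$ is given by $y_1=\dots=y_q=0$, $q\ge1$. Up to a unit,
\[
\Omega=y_1\cdots y_q\,\dlog f_k\wedge\dlog y_1\wedge\dots\wedge\dlog y_q\wedge dy_{q+1}\wedge\dots\wedge dy_{N-1}.
\]
Hence $0\ge\ord_Z(y_1\cdots y_q)-1$, which gives $q=1$ and $\ord_Zy_1=1$. Since $P_k$ is irreducible, we may take $y_1=P_k$. By (A2), $\ord_Zf_k=1$ and $\ord_Zf_k'=0$. Now, up to a unit, $\Omega=df_k'\wedge dP_k\wedge dy_2\wedge\dots\wedge dy_{N-1}$. This form does not vanish along $Z$, so $f_k',y_2,\dots,y_{N-1}$ are algebraically independent on $Z$. Thus the center of $\ord_Z$ on $\operatorname{Spec}\mathcal L_k$ is the divisor $\{P_k=0\}$, and the claim is proved.

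The functions $f_l$ are nonconstant and hence have zeros. By the claim, each $\div f_l$ is a prime divisor with valuation $v_l$. The morphism $V_f\to\operatorname{Spec}\mathcal L$ is birational and \'etale, so it is an open embedding. Since $V_f$ is affine, the complement of its image is the zero set of some $g\in\mathcal L$. The divisor of $g$ on $V$ is a combination of the $\div f_l$, and $\C[V]^\times=\C^\times$, so $g$ is a constant times a Laurent monomial. Therefore $\C[V_f]=\mathcal L$, and~\eqref{upper} gives $\C[V]=\U(\Sigma)$.
\end{proof}

\begin{theorem}\label{general}
Let $\Sigma$ be an admissible seed on $V$. Assume that $V$ has a normal projective compactification $Y_0$ such that $\vol/F$ has a pole along every component of $Y_0\setminus V$. Then

{\rm (i)} $\Omega$ is a nonzero constant multiple of $\vol/F$;

{\rm (ii)} $[\C(V):\C(f)]=\ind_v(f)$ for every separating valuation $v$;

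{\rm (iii)} if all $P_k$ are irreducible, then $\Sigma$ is complete if and only if this index equals~$1$.
\end{theorem}

\begin{proof}
The poles of $\Omega$ are at most simple, so $J$ has no poles along $Y_0\setminus V$. By Lemma~\ref{forms} it is regular on $Y_0$, and hence constant. This proves (i). It follows that $\Omega$ has no zeros on $Y_0$ and that the complement of its polar divisor is $V\setminus\{F=0\}$. By Lemma~\ref{forms} and (A3), Theorem~\ref{degree} applies and gives (ii). Part (iii) now follows from Proposition~\ref{birational}.
\end{proof}

For an affine space the assumption on the compactification becomes a count of degrees. Assign to the coordinates $x_1,\dots,x_N$ positive integer degrees with no common factor, and let $\kappa$ be their sum.

\begin{theorem}\label{affine}
Let $\Sigma$ be an admissible seed on $\AA^N$. Then

{\rm (i)} $\deg F\ge\kappa$;

{\rm (ii)} if $\deg F=\kappa$, then all conclusions of Theorem~\ref{general} hold;

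{\rm (iii)} if all $f_l$ are homogeneous, all $P_k$ are irreducible, and $v$ is any separating valuation, then $\Sigma$ is complete if and only if
\[
\deg f_{n+1}+\dots+\deg f_N=\kappa\qquad\text{and}\qquad\ind_v(f)=1.
\]
\end{theorem}

\begin{proof}
Let $\vol=dx_1\wedge\dots\wedge dx_N$, and let $Y_0$ be the weighted projective space with weights $1,\deg x_1,\dots,\deg x_N$. The order of a polynomial along the divisor at infinity is minus its degree, and $\vol/(x_1\cdots x_N)$ has a simple pole there. Hence $\vol/F$ has order $\deg F-\kappa-1$ along this divisor. If $\deg F\le\kappa$, then Theorem~\ref{general} applies. Its part (i) shows that the pole is simple, so $\deg F=\kappa$. This proves (i), (ii), and the sufficiency in (iii).

If all $f_l$ are homogeneous, then $J$ is homogeneous of degree $\deg F-\kappa$. For a complete seed $J$ is constant by Proposition~\ref{birational}. Hence $\deg F=\kappa$, and the index equals~1 by (ii).
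\end{proof}

The index can be computed from any valuation we like. Here are three convenient choices.

\begin{proposition}\label{tests}
Let $\Sigma$ be an admissible seed on $\AA^N$ with $\deg F=\kappa$. Each of the following conditions implies that the index equals~$1$.

{\rm (a)} For some monomial order, the exponents of the leading monomials of $f_1,\dots,f_N$ form a basis of $\Z^N$.

{\rm (b)} For some integer weights of the coordinates, the top weight components of $f_1,\dots,f_N$ generate the field $\C(x_1,\dots,x_N)$.

{\rm (c)} For some frozen variable $f_l$ and some component $Z$ of $\{f_l=0\}$, the restrictions of the other $N-1$ variables generate $\C(Z)$.
\end{proposition}

\begin{proof}
Case (a) is the definition of the index.

In case (b), denote by $\bar g$ the top weight component of a polynomial $g$. Let $v_0$ be a lexicographic valuation in the independent variables $\bar f_1,\dots,\bar f_N$. Put $v(g)=(-\operatorname{wt}\bar g,\,v_0(\bar g))$, with pairs ordered lexicographically. This defines a separating valuation. As a rational function of the $\bar f_l$, the polynomial $\bar g$ is weight homogeneous. So $v(g)=v(f^m)$ for $m=v_0(\bar g)$, and the index equals~1.

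In case (c), Theorem~\ref{general}(i) shows that $F$ is square free, so $\ord_Zf_l=1$. Compose $\ord_Z$ with a lexicographic valuation of $\C(Z)$ in the other variables. The values of the $f_j$ then form a basis of the value group.
\end{proof}

\section{Regular pullbacks and simple Lie groups}\label{secappl}

Consider a regular generalized seed on an open subset of $\AA^s$ and its regular pullback to $\AA^N$ along a dominant rational map, as defined in~\cite[Section~2]{GSVpull}. The pullback of each old variable is the corresponding new variable times a Laurent monomial in the distinguished polynomials, and the latter are frozen. The new exchange polynomials are obtained by clearing denominators.

The induced map on exponent vectors $\Q^s\to\Q^N$ is injective and preserves the mutable coordinates. So if the original seed satisfies (A3), then so does the new one. The new exchange relations hold up to Laurent monomials in the distinguished polynomials, even when the pullback is not known to be coherent. Hence (A2) follows from (A1).

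\begin{theorem}\label{pullback}
Let a regular generalized seed satisfy {\rm(A3)}. Assume that the variables of its pullback to $\AA^N$ are algebraically independent and pairwise coprime, and that the degrees of the frozen ones add up to $\kappa$. Then the pullback is coherent. If, in addition, its exchange polynomials are irreducible, then it is complete if and only if its index equals~$1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{affine}(ii), $\Omega$ has a pole along the zero divisor of each distinguished polynomial. Its residue there is nonzero, so the remaining variables are algebraically independent on this divisor. This is the sufficient condition for coherence given in~\cite[Theorem~3.1]{GSVpull}. The second claim is Theorem~\ref{general}(iii).
\end{proof}

\begin{remark}
In~\cite[Theorem~6.2]{GSVpull} one assumes that the structure on the open subset is complete, that the coordinates can be recovered on every distinguished divisor, and that the resulting expressions have no distinguished polynomials in the denominators. In the setting of Theorem~\ref{pullback} the first and the last of these assumptions are unnecessary. By Proposition~\ref{tests}(c), the second one is needed for only one divisor.
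\end{remark}

\begin{example}\label{mat3end}
We finish Example~\ref{mat3}. Let the weight of $x_{ij}$ be the number of its indices that are equal to~2. Up to sign, the top weight components of $f_1,\dots,f_9$ are
\begin{gather*}
x_{23}X_{23}^{12}X_{23}^{23},\quad X_{23}^{12}X_{23}^{23},\quad x_{32}X_{23}^{23},\quad X_{23}^{23},\quad x_{33},\\
x_{31},\quad x_{13},\quad\det X,\quad X_{12}^{23}X_{23}^{12}.
\end{gather*}
From them one recovers, one after another, $x_{33}$, $x_{31}$, $x_{13}$, $x_{32}$, $x_{23}$, $x_{22}$, $x_{21}$, $x_{12}$, $x_{11}$. So the $f_l$ are algebraically independent, and condition (b) of Proposition~\ref{tests} holds.

It remains to check (A1). The polynomials $f_4,\dots,f_8$ are irreducible. So is $f_3$, which is linear in $x_{21}$ with coefficient $-x_{33}^2$ and is not divisible by $x_{33}$. Any factor of $f_2$ is invariant under $SL_2$ acting on the last two rows. It is therefore a polynomial in the three independent minors $X_{23}^J$, and so $f_2$ is irreducible. The polynomial $f_1$ has degree one in the entries of the first row. The greatest common divisor of their coefficients is $x_{33}$, which does not divide $f_1$, so $f_1$ is irreducible as well. These eight polynomials are pairwise nonproportional, and the top weight components show that none of them divides $f_9$.

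The degrees of the frozen variables add up to $1+1+3+4=9$. Hence the lift of this seed to $\Mat_3$ is coherent and complete.
\end{example}

On a simple Lie group the count of degrees is replaced by a count of highest weights. Let $\G$ be a simple complex Lie group, and let $2\rho$ be the sum of its positive roots.

\begin{theorem}\label{group}
Let $\Sigma$ be an admissible seed on $\G$. Assume that $F$ is a linear combination of matrix coefficients of irreducible representations whose highest weights are at most $2\rho$ in the dominance order. Then all conclusions of Theorem~\ref{general} hold.
\end{theorem}

\begin{proof}
Let $\vol$ be an invariant top form, and let $Y_0$ be the normalization in $\C(\G)$ of the wonderful compactification~\cite{DP} of the adjoint group. The big cell $U_-TU_+$ extends to an open subset $U_-\times\overline T\times U_+$ of $Y_0$ that meets every boundary divisor; here $\overline T$ is a toric variety. Each boundary divisor corresponds to a dominant coweight $\gamma$, in such a way that the character $t^\lambda$ has order $-\langle\lambda,\gamma\rangle$ along it. Hence the order of $F$ is at least $-\langle2\rho,\gamma\rangle$.

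On the big cell, $\vol$ equals $t^{2\rho}$ times the product of invariant top forms on $U_-$, $T$ and $U_+$. So its order is $-\langle2\rho,\gamma\rangle-1$. Thus $\vol/F$ has a pole along every boundary divisor.
\end{proof}

\section{Log-canonical systems}\label{secpoi}

The search for a cluster structure compatible with a Poisson bracket usually starts from a log-canonical family of polynomials. Theorem~\ref{degree} decides whether such a family is a rational coordinate system before any exchange relation has been found.

\begin{theorem}\label{poisson}
Let $\{\cdot,\cdot\}$ be a generically nondegenerate polynomial Poisson bracket on $\AA^N$ that is homogeneous of degree zero for some positive degrees of the coordinates. Let $f_1,\dots,f_N$ be algebraically independent polynomials with $\{f_i,f_j\}=c_{ij}f_if_j$, $c_{ij}\in\C$. Then
\[
[\C(x_1,\dots,x_N):\C(f)]=\ind_v(f)
\]
for every separating valuation $v$. In particular, if the exponents of the leading monomials of the $f_l$ form a basis of $\Z^N$, then every $x_i$ is a rational function of $f_1,\dots,f_N$.
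\end{theorem}

\begin{proof}
Let $H$ be the Pfaffian of the matrix $(\{x_i,x_j\})$. It is a nonzero homogeneous polynomial of degree $\kappa$. The matrix $(c_{ij})$ is invertible; let $W$ be its inverse. Put $n=N$ and $\Pi=0$. Up to sign, the form $\eta$ given by~\eqref{eta} is the symplectic form inverse to the bracket, so it is regular on $X=\AA^N\setminus\{H=0\}$.

The top power of $\eta$ is a nonzero constant multiple both of $\Omega$ and of $dx_1\wedge\dots\wedge dx_N/H$. Hence $\Omega$ has no zeros on the weighted projective space from the proof of Theorem~\ref{affine}, and $X$ is the complement of its polar divisor. It remains to apply Theorem~\ref{degree}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFZ} A.~Berenstein, S.~Fomin, and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem{Bir} C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES \textbf{115} (2012), 325--368.

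\bibitem{Ap} \emph{Cluster structures for aperiodic Belavin--Drinfeld pairs}, preprint, arXiv:2612.51155.

\bibitem{DP} C.~De Concini and C.~Procesi, \emph{Complete symmetric varieties}, in: Invariant Theory, Lecture Notes in Math. \textbf{996}, Springer, 1983, 1--44.

\bibitem{EP} A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem{FP} S.~Fomin and P.~Pylyavskyy, \emph{Tensor diagrams and cluster algebras}, Adv. Math. \textbf{300} (2016), 717--787.

\bibitem{Fr} L.~Francone, \emph{Cluster structures on Cox rings}, arXiv:2412.04173.

\bibitem{GLS} C.~Geiss, B.~Leclerc, and J.~Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. \textbf{18} (2013), 249--274.

\bibitem{GSVdouble} M.~Gekhtman, M.~Shapiro, and A.~Vainshtein, \emph{Drinfeld double of $GL_n$ and generalized cluster structures}, Proc. Lond. Math. Soc. \textbf{116} (2018), 429--484.

\bibitem{GSVple} M.~Gekhtman, M.~Shapiro, and A.~Vainshtein, \emph{A plethora of cluster structures on $GL_n$}, Mem. Amer. Math. Soc. \textbf{297} (2024).

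\bibitem{GSVuni} M.~Gekhtman, M.~Shapiro, and A.~Vainshtein, \emph{A unified approach to exotic cluster structures on simple Lie groups}, arXiv:2308.16701.

\bibitem{GSVcur} M.~Gekhtman, M.~Shapiro, and A.~Vainshtein, \emph{A generalized cluster structure on $GL_n$ via birational Poisson maps}, arXiv:2603.12486.

\bibitem{GSVpull} M.~Gekhtman, M.~Shapiro, and A.~Vainshtein, \emph{Regular pullback of generalized cluster structures}, arXiv:2603.12496.

\bibitem{GHK} M.~Gross, P.~Hacking, and S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. \textbf{2} (2015), 137--175.

\bibitem{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, Cambridge University Press, 2013.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge University Press, 1998.

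\bibitem{KX} J.~Koll\'ar and C.~Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent. Math. \textbf{205} (2016), 527--557.

\bibitem{NXY} J.~Nicaise, C.~Xu, and T.~Y.~Yu, \emph{The non-archimedean SYZ fibration}, Compos. Math. \textbf{155} (2019), 953--972.

\bibitem{SZ} S.~Stella and M.~Zannoni, \emph{Cluster structures for simple Belavin--Drinfeld pairs}, arXiv:2612.22075.

\end{thebibliography}

\end{document}
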